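\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Xan}{X^{\mathrm{an}}_{\C(\!(t)\!)}}
\newcommand{\hyb}{\mathrm{hyb}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Zh}{\mathrm{Zh}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Log}{\mathrm{Log}}

\title[Bergman measures and the Zhang measure]{A compactness proof that Bergman measures converge to the Zhang measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shivaprasad's theorem that the Bergman measures of a degenerating family of curves converge to the Zhang measure on the Berkovich hybrid space, and of its refinement to metrized curve complexes. By Montel's theorem and Cauchy's estimates, orthonormal bases of holomorphic one-forms subconverge to an orthonormal basis of one-forms on the curve complex. The theorem follows by summing over the basis.
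\end{abstract}

\maketitle

\section{Introduction}

A holomorphic one-form $\phi$ on a compact Riemann surface $Y$ of genus $g$ defines a measure $|\phi|^2=\frac i2\,\phi\wedge\overline\phi$, whose total mass $\|\phi\|^2$ is the square of a Hermitian norm. The \emph{Bergman measure} of $Y$ is $\sum_{j=1}^g|\phi_j|^2$, where $\phi_1,\dots,\phi_g$ is any orthonormal basis of $H^0(Y,\Omega_Y)$. It has mass $g$.

Let $X\to\D^*$ be a projective family of curves of genus $g\ge1$, meromorphic at the origin, and write $\mu_t$ for the Bergman measure of $X_t$. To take the limit of $\mu_t$ as $t\to0$ one needs a fiber over the origin. The hybrid space $X^{\hyb}$ of \cite{Ber09}, \cite{BJ17} supplies one, namely the Berkovich curve $\Xan$. This curve is the inverse limit of the dual graphs $\Gamma_\X$ of the normal crossing (nc) models $\X$ of $X$, and it contains each of them. On such a graph, Zhang \cite{Zha93} defined a measure in terms of the genera of the vertices and the effective resistances across the edges.

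Our purpose is to give a simpler proof of the following theorem of Shivaprasad \cite{Shi20a}.

\begin{mainthm}\label{thmA}
As $t\to0$, the measures $\mu_t$ converge weakly on $X^{\hyb}$ to a measure $\mu_0$ on $\Xan$. For any nc model $\X$, the measure $\mu_0$ is supported on the metric graph $\Gamma_\X\subset\Xan$, where it is a linear combination of Dirac masses at the vertices and Lebesgue measures on the edges. If $X$ has a semistable model, then $\mu_0$ is the Zhang measure.
\end{mainthm}

We also prove the two other theorems of \cite{Shi20a}. They concern the spaces $\X^{\hyb}$ and $\X^{\hyb}_{\CC}$ attached to a single model, whose central fibers are the dual graph and the metrized curve complex of \cite{AB15}, respectively.

\begin{mainthm}\label{thmB}
If $X$ has a semistable model, then for every nc model $\X$ the weak limit of $\mu_t$ on $\X^{\hyb}$ exists and is the Zhang measure of $\Gamma_\X$.
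\end{mainthm}

\begin{mainthm}\label{thmC}
For every nc model $\X$, the measures $\mu_t$ converge weakly on $\X^{\hyb}_{\CC}$. If $X$ has a semistable model, the limit is the measure $\mu_{\CC}$ given by the Bergman measure on each curve of the complex and by the Zhang measure on the interior of each edge.
\end{mainthm}

The proof in \cite{Shi20a} works outwards from the special fiber. A basis of sections of its dualizing sheaf is chosen and extended to the nearby fibers by Grauert's theorem. The Gram matrix of the extended basis is then expanded and inverted block by block, and each kind of term in the resulting formula for $\mu_t$ is estimated. Amini and Nicolussi \cite{AN20} independently proved a more general theorem, for families with several parameters, using Hodge theory. The limit of $\mu_t$ on a semistable model had been found by de Jong \cite[Remark 16.4]{dJ19}, also by Hodge theory; for special cases see \cite{Wen91}, \cite{NY22}.

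We work in the opposite direction, and so we never construct a form on $X_t$ or compute a Gram matrix. When the special fiber is reduced and nodal, the argument has three steps.
\begin{enumerate}
\item A bounded sequence of forms $\phi_n$ on fibers $X_{t_n}$, with $t_n\to0$, has a subsequence converging to a one-form $\eta$ on the curve complex (Lemma \ref{lemCompact}).
\item In that case $|\phi_n|^2\to|\eta|^2$, so passing to the limit preserves norms (Lemma \ref{lemMass}).
\item Hence a limit of orthonormal bases is orthonormal. It is a basis, because the one-forms on the curve complex have dimension $g$.
\end{enumerate}
Other models need no further analysis. They are reached by pushing measures forward, and blowups are harmless because the limit on the curve complex has no atoms.

Several ingredients come from earlier work. The space $\X^{\hyb}_{\CC}$ and the use of one-forms on the dual graph in this problem are from \cite{Shi20a}, and the formula for the Zhang measure in terms of such forms is due to Baker and Faber \cite{BF11}. That the limit on one model determines the limit on the others was observed in \cite{Shi20b}, and the passage to $X^{\hyb}$ follows \cite{BJ17}. Normal families are a standard tool for Bergman kernels. Separating the constant Fourier mode on a long cylinder is also standard; see \cite[Section 3]{BMMS18} for harmonic forms and \cite{Zhu10} for harmonic maps. What we add is the observation that compactness and a dimension count suffice to identify the limit.

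\subsection{An example}
On the Tate curve $X_t=\C^*/t^{\mathbb Z}$, the form
$$\phi_t=(2\pi\log|t|^{-1})^{-1/2}\,\frac{dz}{z}$$
has norm one. It tends to zero on the smooth part of the special fiber, which is a nodal rational curve, so an ordinary limit loses all of its mass. That mass is spread evenly along a cylinder of length $\log|t|^{-1}$. If we multiply the coefficient of $dz/z$ by $(2\pi\log|t|^{-1})^{1/2}$, we get the unit flow around the dual graph, a loop of length one, and the norm is restored. In general we will keep track of both the ordinary limit and these rescaled coefficients.

\subsection*{Structure of the paper}
Sections \ref{secPrelim} and \ref{secHybrid} set up models and hybrid spaces. Section \ref{secForms} introduces one-forms on the curve complex. Section \ref{secAsymptotics} contains the two analytic lemmas, and Section \ref{secConvergence} deduces the theorems.

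\section{Preliminaries}\label{secPrelim}

\subsection{Curves and models}
The map $t\colon X\to\D^*$ is a projective holomorphic submersion whose fibers are connected curves of genus $g\geq1$. A \emph{model} is a normal, flat, projective family $\X\to\D$ extending $X$. To say that $X$ is meromorphic at $0$ means that a model exists. We use two kinds of models.
\begin{itemize}
\item A model is \emph{nc} if it is smooth and each point of $\X_0$ has local coordinates $(z,w)$ in which $t=z^a$ or $t=z^aw^b$, with $a,b\ge1$.
\item A model is \emph{nodal} if, near each point of $\X_0$, either $\X$ is smooth and $t$ is a submersion, or $\X$ is the surface $zw=t^k$ with $k\ge1$.
\end{itemize}
A \emph{semistable} model is an nc model with reduced special fiber. It is also nodal.

By resolution of singularities, nc models exist. Blowing up a point of the special fiber of an nc model gives another one. Any two nc models are dominated by a third that is obtained from each of them by finitely many such blowups \cite[Theorem 1.15, Proposition 4.2]{Lic68}.

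Let $\X$ be nc or nodal. Each node $P$ of $\X_{0,\red}$ has an \emph{adapted chart}
$$U=\{(z,w,t): z^aw^b=t^k,\ |z|<\epsilon,\ |w|<\epsilon\},\qquad 0<\epsilon<1,$$
with $k=1$ in the nc case and $a=b=1$ in the nodal case. We fix such charts, with $\epsilon$ so small that their closures are disjoint and the coordinates extend to a slightly larger radius.

\subsection{The metrized curve complex and the dual graph}
Let $C_v$, $v\in V$, be the normalizations of the components of $\X_{0,\red}$, and let $g(v)$ be the genus of $C_v$. For each node $P$ take an interval $e=e_P=[0,l_e]$ with $l_e=k/(ab)$. Attach $0$ to the point over $P$ on the branch $\{w=0\}$, and $l_e$ to the point over $P$ on the branch $\{z=0\}$. The resulting union of \emph{curves} $C_v$ and \emph{edges} $e\in E$ is the \emph{metrized curve complex} $\Delta_\X$.

Collapsing each $C_v$ to a vertex $v$ gives the \emph{dual graph} $\Gamma_\X$, a connected metric graph that may have loops. We write $e^-$ and $e^+$ for the vertices at $0$ and $l_e$.

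\subsection{The Zhang measure}
View $\Gamma_\X$ as an electrical network in which $e$ has resistance $l_e$. Let $r_e$ be the effective resistance between $e^-$ and $e^+$ after $e$ is deleted; thus $r_e=0$ for a loop and $r_e=\infty$ for a bridge. Let $dx|_e$ be Lebesgue measure on $e$, and let $\mu_{C_v}$ be the Bergman measure of $C_v$, which is zero if $g(v)=0$. Put
$$\mu_{\CC}=\sum_{v}\mu_{C_v}+\sum_{e}\frac{dx|_e}{l_e+r_e},
\qquad
\mu_{\Zh}=\sum_{v}g(v)\,\delta_v+\sum_{e}\frac{dx|_e}{l_e+r_e}.$$
The \emph{Zhang measure} $\mu_{\Zh}$ is the image of $\mu_{\CC}$ under $\Delta_\X\to\Gamma_\X$.

\section{The hybrid spaces}\label{secHybrid}

\subsection{Hybrid spaces of a model}
Let $\X$ be nc or nodal. On the adapted chart at a node $P$, define
$$\Log_U\colon U\setminus\X_0\to e=e_P,\qquad
\Log_U=\frac{\log|z|}{b\log|t|}=l_e-\frac{\log|w|}{a\log|t|}.$$
The space $\X^{\hyb}_{\CC}=X\sqcup\Delta_\X$ is obtained from $\X$ by replacing each $U$ with the closure of the graph of $\Log_U$ in $U\times e_P$. So points of $X$ converge to $x\in e_P$ exactly when they converge to $P$ in $\X$ and $\Log_U$ tends to $x$, while away from the nodes nothing changes. This is the topology whose neighborhoods are listed in \cite[Section 7.2]{Shi20a}. It does not depend on the charts: up to interchanging $z$ and $w$, a change of chart multiplies them by units, which alters $\Log_U$ by $O(1/\log|t|^{-1})$.

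Collapsing each curve $C_v$ to a point gives a continuous map from $\X^{\hyb}_{\CC}$ onto the hybrid space $\X^{\hyb}=X\sqcup\Gamma_\X$ of \cite[Section 2]{BJ17}. Both spaces are proper over $\D$. We test weak convergence of measures on the fibers against all continuous functions, including the constants.

\subsection{Blowups}

\begin{lem}\label{lemBlowup}
Let $\X'$ be the blowup of an nc model $\X$ at a point $P\in\X_0$. The identity of $X$ extends to a continuous map $\rho\colon(\X')^{\hyb}_{\CC}\to\X^{\hyb}_{\CC}$. There is a point $Q\in\Delta_\X$ such that $\rho$ restricts to a homeomorphism
\begin{equation}\label{eqIdentify}
\Delta_{\X'}\setminus\rho^{-1}(Q)\simeq\Delta_\X\setminus\{Q\}.
\end{equation}
The measures $\mu_{\CC}$ of the two models are carried by these sets and correspond under \eqref{eqIdentify}.
\end{lem}

\begin{proof}
If $P$ is not a node, take $Q=P$. Over a neighborhood of $P$, the map $\rho$ is the composite $(\X')^{\hyb}_{\CC}\to\X'\to\X$. It contracts a rational curve and the bridge leading to it. These carry no mass and affect no resistance.

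If $P$ is a node with $t=z^aw^b$, the two new nodes have the equations $t=z^{a+b}(w/z)^b$ and $t=w^{a+b}(z/w)^a$. In the coordinates $(z,w/z)$ and $(w,z/w)$, their log functions are $\Log_U$ and $\frac1{ab}-\Log_U$. At every other point of the exceptional curve, $\Log_U$ tends to $Q=\frac1{b(a+b)}\in e_P$. Hence $\Log_U$ extends continuously to the part of $(\X')^{\hyb}_{\CC}$ over $U$, and this defines $\rho$. It contracts the exceptional curve, which is rational, to $Q$, and it maps the two new edges isometrically onto $[0,Q]$ and $[Q,\frac1{ab}]$. Since resistances in series add, this subdivision does not change the numbers $l_e+r_e$.
\end{proof}

\subsection{The Berkovich hybrid space}\label{subsecBerkovich}
In Lemma \ref{lemBlowup}, the graph $\Gamma_{\X'}$ arises from $\Gamma_\X$ by attaching a leaf or subdividing an edge. So $\Gamma_\X\subset\Gamma_{\X'}$, and $\rho$ induces a map $(\X')^{\hyb}\to\X^{\hyb}$ that retracts $\Gamma_{\X'}$ onto $\Gamma_\X$. As in \cite{BJ17} and \cite{Shi20a}, we put
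$$X^{\hyb}=\varprojlim_{\X\text{ nc}}\X^{\hyb}.$$
Its central fiber $\varprojlim\Gamma_\X$ is homeomorphic to $\Xan$ (see \cite{BJ17}), and the inclusions above embed each $\Gamma_\X$ in it. The Zhang measure on $\Xan$ is the Radon measure whose image in every $\Gamma_\X$ is $\mu_{\Zh}$. We need nothing else about Berkovich spaces.

\subsection{Base change}
The next lemma is the classical construction of a nodal model (compare \cite[Section III.10]{BHPV04}), together with its effect on log functions.

\begin{lem}\label{lemBase}
Let $\X$ be an nc model and let $N$ be a common multiple of the multiplicities of $\X_0$. The normalization $\Y$ of the pullback of $\X$ under $t=u^N$ is a nodal model over the $u$-disk. The finite map $\Y\to\X$ induces a continuous map $p\colon\Y^{\hyb}_{\CC}\to\X^{\hyb}_{\CC}$, which sends each curve onto a curve with finite fibers and each edge linearly onto an edge.
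\end{lem}

\begin{proof}
Where $t=z^a$, the pullback is the union of the smooth sheets $z=\zeta u^{N/a}$, $\zeta^a=1$. Normalization separates them, and $u$ is a submersion on each.

Where $t=z^aw^b$, write $a=d\alpha$ and $b=d\beta$ with $\alpha,\beta$ coprime, and $N=kd\alpha\beta$. The pullback is the union of the sheets $z^\alpha w^\beta=\zeta u^{k\alpha\beta}$, $\zeta^d=1$. Fix one of them. After multiplying $z$ by a root of unity we may assume $\zeta=1$. The formulas $z=z_1^\beta$, $w=w_1^\alpha$ define a finite map from the normal surface $z_1w_1=u^k$ to this sheet. It is an isomorphism where $u\ne0$, because by coprimality the equations $z_1^\beta=z$ and $z_1^\alpha=u^{k\alpha}/w$ have exactly one common solution at each such point of the sheet. So it is the normalization, and $\Y$ is nodal. Finally,
$$\frac{\log|z|}{b\log|t|}=\frac1{dN}\cdot\frac{\log|z_1|}{\log|u|}.$$
Hence $p$ is continuous if we define it on the edge $[0,k]$ by $x\mapsto x/(dN)$, and this maps $[0,k]$ onto $[0,\frac1{ab}]$.
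\end{proof}

\section{One-forms on the metrized curve complex}\label{secForms}

In this section and the next, $\X$ is a nodal model.

\subsection{The space of one-forms}
A \emph{one-form} on $\Gamma_\X$ is a function $\omega\colon E\to\C$ satisfying Kirchhoff's law
$$\sum_{e^-=v}\omega(e)=\sum_{e^+=v}\omega(e)\qquad\text{for all }v\in V.$$
These form the cycle space $\Omega(\Gamma_\X)$, of dimension $|E|-|V|+1$. A \emph{one-form} on $\Delta_\X$ is an element $\eta=(\psi,\omega)$ of
$$H=\Big(\bigoplus_vH^0(C_v,\Omega_{C_v})\Big)\oplus\Omega(\Gamma_\X).$$
It defines a measure on $\Delta_\X$,
$$|\eta|^2=|\psi|^2+\sum_e|\omega(e)|^2\,dx|_e.$$
The total mass $\|\eta\|^2=\|\psi\|^2+\sum_el_e|\omega(e)|^2$ makes $H$ a Hermitian space.

The graph part of the following lemma is due to Baker and Faber \cite{BF11}. We include the short proof.

\begin{lem}\label{lemBasis}
For every orthonormal basis $(\eta_j)$ of $H$, we have $\sum_j|\eta_j|^2=\mu_{\CC}$.
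\end{lem}

\begin{proof}
The sum is unchanged by a unitary change of basis, so we may use a union of orthonormal bases of the summands. The curves contribute their Bergman measures. An orthonormal basis $(\omega_j)$ of $\Omega(\Gamma_\X)$ contributes the density $\sum_j|\omega_j(e)|^2$ on $e$, which is the squared norm of the functional $\omega\mapsto\omega(e)$. If $e$ is a bridge, this functional vanishes. Otherwise its squared norm is the reciprocal of $\min\{\|\omega\|^2:\omega(e)=1\}$.

A one-form with $\omega(e)=1$ is the same as a unit flow from $e^+$ to $e^-$ through the other edges. By Thomson's principle \cite[Section 2.4]{LP16}, the least energy $\sum_{e'\ne e}l_{e'}|\omega(e')|^2$ of such a flow is $r_e$. So the minimum is $l_e+r_e$.
\end{proof}

\subsection{Relation with the nearby fibers}
For small $t\neq0$, the fiber $X_t$ meets each adapted chart in the annulus $|t|^k/\epsilon<|z|<\epsilon$. Outside the charts, $t$ is a proper submersion, and so is its restriction to the boundary. By Ehresmann's theorem, the rest of $X_t$ is a disjoint union of surfaces $S_v$, where $S_v$ is diffeomorphic to $C_v$ with a disk removed around each point over a node. Comparing Euler characteristics gives $2-2g=\sum_v(2-2g(v))-2|E|$, that is,
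\begin{equation}\label{eqDim}
\dim H=\sum_vg(v)+|E|-|V|+1=g.
\end{equation}

For a holomorphic one-form $\phi$ on $X_t$ and an edge $e$, put
$$c_e(\phi)=\frac1{2\pi i}\int_{|z|=\epsilon}\phi=-\frac1{2\pi i}\int_{|w|=\epsilon}\phi,$$
computed in the chart of $e$, with each circle counterclockwise in its own coordinate. The boundary of $S_v$ consists of the circles $|z|=\epsilon$ for $e^-=v$ and $|w|=\epsilon$ for $e^+=v$, all clockwise. Since $d\phi=0$, Stokes' theorem on $S_v$ gives Kirchhoff's law at $v$. Thus
\begin{equation}\label{eqKirchhoff}
(c_e(\phi))_{e\in E}\in\Omega(\Gamma_\X).
\end{equation}

\section{Asymptotics}\label{secAsymptotics}

Let $t_n\to0$ in $\D^*$, put $L_n=\log|t_n|^{-1}$, and let $\phi_n$ be a holomorphic one-form on $X_{t_n}$. We say that $\phi_n$ \emph{converges} to $\eta=(\psi,\omega)\in H$ if
\begin{itemize}
\item[(i)] in local coordinates $(z,t)$ around any smooth point of $\X_0$, the functions $\phi_n/dz$ of $z$ converge locally uniformly to $\psi/dz$;
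\item[(ii)] $\sqrt{2\pi L_n}\;c_e(\phi_n)\to\omega(e)$ for every edge $e$.
\end{itemize}
Condition (i) does not depend on the coordinates. Both conditions are compatible with linear combinations.

\begin{lem}\label{lemCompact}
If $\|\phi_n\|\le1$ for all $n$, then a subsequence of $(\phi_n)$ converges to an element of $H$.
\end{lem}

\begin{proof}
In each chart $(z,t)$, the holomorphic functions $\phi_n/dz$ are bounded in $L^2$, hence locally uniformly bounded. By Montel's theorem and a diagonal argument, a subsequence satisfies (i) for some holomorphic form $\psi$ on the smooth part of $\X_0$. By Fatou's lemma, $\psi$ is square integrable near each puncture, so it extends holomorphically to the curves $C_v$.

On the annulus of an edge $e$, write $\phi_n=f_n\,dz/z$. The mean of $f_n$ on each circle $|z|=\text{const}$ is $c_e(\phi_n)$, so the mean of $|f_n|^2$ is at least $|c_e(\phi_n)|^2$. Therefore
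$$1\ge\|\phi_n\|^2\ge2\pi\,(kL_n+2\log\epsilon)\,|c_e(\phi_n)|^2 .$$
So the numbers in (ii) are bounded, and they converge along a further subsequence. The limit lies in $\Omega(\Gamma_\X)$ by \eqref{eqKirchhoff}.
\end{proof}

\begin{lem}\label{lemMass}
If $\phi_n$ converges to $\eta\in H$, then $|\phi_n|^2\to|\eta|^2$ weakly on $\X^{\hyb}_{\CC}$. In particular, $\|\phi_n\|\to\|\eta\|$.
\end{lem}

\begin{proof}
We must show that $\int h\,|\phi_n|^2\to\int h\,|\eta|^2$ for each continuous function $h$. By a partition of unity on $\X$, we may assume that $h$ is supported over a small neighborhood of a point of $\X_0$. At a smooth point the claim follows from (i). So assume that $h$ is supported over the part $|z|,|w|\le\epsilon/2$ of the chart $zw=t^k$ of an edge $e=[0,k]$.

Write $\phi_n=f_n\,dz/z=-f_n\,dw/w$ and $c_n=c_e(\phi_n)$. By (ii), $c_n\to0$. Since $w=t_n^k/z$, the Laurent expansion of $f_n$ takes the form
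$$f_n=c_n+\sum_{m\ge1}\big(\alpha_{m,n}z^m+\beta_{m,n}w^m\big).$$
By (i), there is a constant $M$ independent of $n$ such that $|f_n|\le M$ on the circles $|z|=\epsilon$ and $|w|=\epsilon$. Cauchy's estimates give $|c_n|\le M$ and $|\alpha_{m,n}|,|\beta_{m,n}|\le M\epsilon^{-m}$. So for $|z|,|w|\le\epsilon/2$ we have $|f_n-c_n|\le2M(|z|+|w|)/\epsilon$, and hence
\begin{equation}\label{eqCauchy}
\big||f_n|^2-|c_n|^2\big|\le\frac{8M^2}{\epsilon}\,(|z|+|w|).
\end{equation}
Now split the integral as
$$\int h\,|\phi_n|^2=\int h\,|c_n|^2\,\Big|\frac{dz}z\Big|^2+\int h\,\big(|f_n|^2-|c_n|^2\big)\,\Big|\frac{dz}z\Big|^2 .$$

In the first term put $z=|t_n|^xe^{i\theta}$, so that $x=\Log_U$ and $|dz/z|^2=L_n\,dx\,d\theta$. For fixed $\theta$ and $0<x<k$, this point of $X_{t_n}$ tends to $x\in e$ in $\X^{\hyb}_{\CC}$. Also $2\pi L_n|c_n|^2\to|\omega(e)|^2$. By bounded convergence, the first term tends to $|\omega(e)|^2\int_eh\,dx$.

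In the second term, consider the half $|w|\le|z|$ of the annulus. By \eqref{eqCauchy}, the integrand there is at most a constant times $|z|^{-1}|dz|^2$ in absolute value, and this is integrable on the disk. For fixed $z\ne0$, the point $(z,t_n^k/z)$ eventually lies in this half, and it tends to $(z,0)$. By (i) and $c_n\to0$, the integrand tends pointwise to $h\,|\psi|^2$. By dominated convergence, this half contributes $\int_{\{w=0\}}h\,|\psi|^2$ in the limit. By symmetry, the other half contributes $\int_{\{z=0\}}h\,|\psi|^2$.

The three limits add up to $\int h\,|\eta|^2$. The statement about norms is the case $h=1$.
\end{proof}

\section{Convergence theorem}\label{secConvergence}

\subsection{Convergence on a nodal model}

\begin{prop}\label{propNodal}
If $\X$ is a nodal model, then $\mu_t\to\mu_{\CC}$ weakly on $\X^{\hyb}_{\CC}$.
\end{prop}

\begin{proof}
It suffices to show that every sequence $t_n\to0$ has a subsequence along which the convergence holds. Choose any orthonormal basis $\phi_{1,n},\dots,\phi_{g,n}$ of holomorphic one-forms on $X_{t_n}$. By Lemma \ref{lemCompact}, we may assume that $\phi_{j,n}$ converges to some $\eta_j\in H$ for each $j$. For $\lambda\in\C^g$, the forms $\sum_j\lambda_j\phi_{j,n}$ then converge to $\sum_j\lambda_j\eta_j$, so Lemma \ref{lemMass} gives
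$$\Big\|\sum_j\lambda_j\eta_j\Big\|^2=\lim_{n\to\infty}\Big\|\sum_j\lambda_j\phi_{j,n}\Big\|^2=\sum_j|\lambda_j|^2 .$$
Thus $\eta_1,\dots,\eta_g$ are orthonormal, and by \eqref{eqDim} they form a basis of $H$. By Lemmas \ref{lemMass} and \ref{lemBasis},
\[\mu_{t_n}=\sum_j|\phi_{j,n}|^2\longrightarrow\sum_j|\eta_j|^2=\mu_{\CC}.\qedhere\]
\end{proof}

\subsection{Convergence on an nc model}

\begin{proof}[Proof of Theorems \ref{thmC} and \ref{thmB}]
Let $\X$ be an nc model, and take $p\colon\Y^{\hyb}_{\CC}\to\X^{\hyb}_{\CC}$ as in Lemma \ref{lemBase}. For $u\ne0$, the map $p$ is an isomorphism from $\Y_u$ to $X_{u^N}$, so it preserves Bergman measures. By Proposition \ref{propNodal} for $\Y$, the measures $\mu_t$ converge on $\X^{\hyb}_{\CC}$ to the image $\nu_\X$ of the measure $\mu_{\CC}$ of $\Y$. By Lemma \ref{lemBase}, $\nu_\X$ has no atoms and is a multiple of Lebesgue measure on each edge.

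Let $\X'$, $\rho$ and $Q$ be as in Lemma \ref{lemBlowup}. Continuity of $\rho$ gives $\rho_*\nu_{\X'}=\nu_\X$, so $\nu_{\X'}(\rho^{-1}(Q))=\nu_\X(\{Q\})=0$. Hence
\begin{equation}\label{eqSame}
\text{$\nu_{\X'}$ and $\nu_\X$ are carried by the two sides of \eqref{eqIdentify} and agree there.}
\end{equation}
By Lemma \ref{lemBlowup}, the measures $\mu_{\CC}$ have the same property. So the equality $\nu_\X=\mu_{\CC}$ holds for $\X$ if and only if it holds for $\X'$. It holds for a semistable model by Proposition \ref{propNodal}. If such a model exists, it has an iterated blowup in common with any nc model, so the equality holds for all nc models. This proves Theorem \ref{thmC}. Pushing forward to $\X^{\hyb}$ proves Theorem \ref{thmB}.
\end{proof}

\subsection{Convergence on the Berkovich hybrid space}

\begin{proof}[Proof of Theorem \ref{thmA}]
For an nc model $\X$, let $m_\X$ be the image of $\nu_\X$ in $\Gamma_\X$. Then $\mu_t\to m_\X$ on $\X^{\hyb}$, and $m_\X$ is a linear combination of Dirac masses at the vertices and Lebesgue measures on the edges.

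Fix $\X$, and let $\mu_0$ be $m_\X$ viewed as a measure on $\Gamma_\X\subset\Xan$. If $\X'$ is an iterated blowup of $\X$, then \eqref{eqSame} shows that $m_{\X'}$ is $m_\X$ viewed on $\Gamma_\X\subset\Gamma_{\X'}$. So $m_{\X'}$ is the image of $\mu_0$ in $\Gamma_{\X'}$, and
$$\int h\,\mu_t\longrightarrow\int h\,\mu_0$$
whenever $h$ is the pullback of a continuous function on $(\X')^{\hyb}$. These models $\X'$ are cofinal. By the Stone--Weierstrass theorem, such functions $h$ are therefore dense among the continuous functions on the compact set $\{|t|\le\frac12\}\subset X^{\hyb}$. All the measures have mass $g$, so $\mu_t\to\mu_0$ weakly on $X^{\hyb}$. In particular, $\mu_0$ does not depend on $\X$.

If $X$ has a semistable model, Theorem \ref{thmB} shows that the image of $\mu_0$ in the dual graph of every nc model is $\mu_{\Zh}$. So $\mu_0$ is the Zhang measure on $\Xan$.
\end{proof}

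\end{document}
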